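\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bxi}{\boldsymbol{\xi}^*}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\net}{\mathrm{net}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Exact heavy traffic behavior with mobile users]{The exact heavy traffic behavior of a Processor-Sharing cell with mobile users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Processor-Sharing cell with static users and with mobile users who leave at rate $\theta$, the incoming flow of mobile users being set by a fixed-point equation. Simatos and Simonian proved that the stationary number of users is at most of order $L=-\log(1-\varrho)$ as the load $\varrho$ tends to $1$, and conjectured an explicit limit on this scale, independent of $\theta$.

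We prove this conjecture, compute the mean number of users of each class up to $o(1)$, and show that the fluctuations are Gaussian. We then allow $\theta$ to depend on the load in an arbitrary way and find all possible limits. There are five regimes. The conjectured limit holds if and only if $\theta L\to\infty$, and the classical exponential limit is recovered when $\theta=o((1-\varrho)^2)$. Finally, for $\theta$ bounded away from $0$, we obtain an equivalent of the mean number of users which is uniform in the proportion of mobile users.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and earlier work}

It has been known since~\cite{GT} that wireless networks can benefit from the motion of their users; see~\cite{BBHJP} for flow-level models. The approach of~\cite{OSS,SS} isolates one typical cell. This cell is a Processor-Sharing queue in which mobile users behave as impatient customers, and the rest of the network sends back to it as many mobile users as it loses on average.

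Let $\varrho$ be the total load, $\varrho_1$ the load of static users and $\X(\infty)$ the stationary numbers of static and mobile users. Define
\[
L=-\log(1-\varrho),\qquad \kappa=1-\log(1-\varrho_1),\qquad \bxi=(\xi_1^*,1)=\Big(\frac{\varrho_1}{1-\varrho_1},1\Big).
\]
For a fixed mobility rate $\theta>0$, Simatos and Simonian~\cite[Theorem 2.4]{SS} proved that $\X(\infty)/L$ is tight as $\varrho\uparrow1$, with accumulation points bounded by $\bxi$. They conjectured~\cite[Conjecture 5.3]{SS} that
\begin{equation}\label{eq:conj}
\X(\infty)/L\Rightarrow\bxi/\kappa .
\end{equation}
They reduced this to finding the decay rate of the probability that a queue with two time scales is empty. They announced the required lower bound on this probability and left the upper bound open.

The closest later work is that of Nasri, Simatos and Simonian~\cite{NSS}. They derive~\eqref{eq:conj} and a central limit theorem, also for class-dependent service rates, under the assumption that the stationary distribution has a smooth singular perturbation expansion. The existence of this expansion is not proved there.

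\subsection{Results and methods}

We prove~\eqref{eq:conj} with no such assumption and strengthen it in three directions. Theorem~\ref{thm:main} gives the fluctuations, and the means up to $o(1)$: the mobility rate, absent from~\eqref{eq:conj}, appears in a term of order $\log L$. Theorem~\ref{thm:phases} covers every dependence of $\theta$ on the load. It gives the exact range of validity of~\eqref{eq:conj} and describes the transition from the scale $L$ to the scale $1/(1-\varrho)$. Theorem~\ref{thm:mix} allows either class to carry a vanishing part of the load.

Our starting point is that the two queue lengths are conditionally independent Poisson variables, whose parameters form a piecewise deterministic Markov process. Poisson representations go back to Gardiner and Chaturvedi~\cite{GC}, and hidden piecewise deterministic processes of this kind are used in models of gene expression~\cite{Her}. We also borrow the following ideas. The comparison with a Processor-Sharing queue with permanent customers and an independent $M/M/\infty$ queue comes from~\cite{SS,NSS}, and our trial measure~\eqref{eq:g} is inspired by the expansion in~\cite{NSS}. The function $I$ below is a quasi-potential in the sense of~\cite{FW}, which we handle with mollified subsolutions in the spirit of~\cite{DW}. Exponential, truncated Gaussian and Gaussian regimes are known for queues in which all customers are impatient~\cite{WG,JZM}.

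\subsection{Organization of the paper}

Section~\ref{sec:model} presents the model, the three theorems and the lemmas on the free process from which they follow. The conjecture is proved in Section~\ref{sec:poisson}. Sections~\ref{sec:sharp}, \ref{sec:slow} and~\ref{sec:few}, which are independent of one another, complete the proofs of the three theorems. Section~\ref{sec:ext} lists remaining questions.

\section{Model description and main results}\label{sec:model}

Throughout, $|\cdot|$ is the $\ell^1$ norm, $\|\cdot\|$ is the $\ell^\infty$ norm, inequalities between vectors are component-wise, and $0/0=0$.

\subsection{Free model}

Static users arrive at rate $\lambda_1>0$. Mobile users arrive at rate $\lambda_2>0$ from the outside and at rate $\lambda_\net$ from other cells. A server of rate $\mu$ is shared equally between all users, and each mobile user also leaves at rate $\theta>0$. Let $\varrho_i=\lambda_i/\mu$, $\varrho=\varrho_1+\varrho_2$ and
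\[
c=\frac\mu\theta,\qquad A=\frac{\lambda_2+\lambda_\net}{\theta},\qquad \lambda=A+c\varrho_1,\qquad \delta=\lambda-c .
\]
We take $1/\theta$ as the unit of time. The free process is then the Markov process on $\N^2$ whose generator $Q$ has the rates
\[
(n,m)\longrightarrow\begin{cases}
(n+1,m)&\text{at rate } c\varrho_1,\\
(n,m+1)&\text{at rate } A,\\
(n-1,m)&\text{at rate } cn/(n+m),\\
(n,m-1)&\text{at rate } cm/(n+m)+m.
\end{cases}
\]
We always assume $\varrho_1<1$, so that it is positive recurrent~\cite[Lemma 2.1]{SS}. We denote by $\pi$ its stationary distribution and by $(N,M)$ a random vector with law $\pi$, and we write $K=N+M$ and $\pi_0=\pi(0,0)$.

\subsection{Constrained model}

\subsubsection{The fixed-point equation}
When $\varrho<1$, the equation $\lambda_\net=\theta\,\E(M)$ has a unique solution $\lambda_\net$; see~\cite{OSS} and~\cite[Lemma 2.3]{SS}. The constrained model is the free model with this value of $\lambda_\net$, and in that case we write $\X(\infty)=(X_1(\infty),X_2(\infty))$ for $(N,M)$. Conservation of flow reads
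\begin{equation}\label{eq:flow}
\delta=\E(M)-c\pi_0,
\end{equation}
so the fixed-point equation is equivalent to
\begin{equation}\label{eq:FP}
\pi_0=1-\varrho=e^{-L}.\tag{FP}
\end{equation}

\subsubsection{Heavy traffic regime}
We consider sequences of systems with $\varrho\uparrow1$. Unless otherwise stated, in all asymptotic statements \emph{$\varrho_1$ converges to a limit in $(0,1)$}. In limiting objects, $\varrho_1$, $\varrho_2=1-\varrho_1$, $\kappa$ and $\bxi$ stand for their limiting values. In centerings and expansions they are those of the current system.

\subsubsection{Fixed mobility rate}
The first theorem is in the setting of~\cite{SS}. Let
\[
\gamma_0=c(1+\varrho_1),\qquad D=\frac{(1-\varrho_1)\exp(\varrho_1+c\varrho_1+c\varrho_1^2/2)}{\Gamma(1+\gamma_0)} .
\]

\begin{theorem}\label{thm:main}
Assume that $\varrho\uparrow1$ and that $c=\mu/\theta$ has a limit in $(0,\infty)$. Then~\eqref{eq:conj} holds. Moreover,
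\begin{align*}
\E(X_2(\infty))&=\frac{L+\gamma_0\log(L/\kappa)+\log D}{\kappa}-c\varrho_2+O\Big(\frac{\log L}{\sqrt L}\Big),\\
\E(X_1(\infty))&=\xi_1^*\,\big(\E(X_2(\infty))+\varrho_1\big)+o(1),
\end{align*}
and $(\X(\infty)-L\bxi/\kappa)/\sqrt{L/\kappa}$ converges, in distribution and with all moments, to a pair of independent centered Gaussian variables with variances $\varrho_1/(1-\varrho_1)^2$ and~$1$.
\end{theorem}

\subsubsection{Arbitrary mobility rate}
For $d\ge0$, let $\mathbf b(y)=(\varrho_1,\varrho_2+d-y_2)$ and consider in $\R_+^2$, until it hits $0$, the controlled equation
\begin{equation}\label{eq:control}
\dot y=\mathbf b(y)-s(t)\,y/|y|,
\end{equation}
where the control $s$ is positive, bounded and measurable. Define
\[
J_d(y)=\inf\Big\{\int_0^T\big(\sqrt{s(t)}-1\big)^2\dd t:\ T\ge0,\ y(0)=y,\ y(T)=0\Big\},\qquad I(d)=J_d(d\bxi).
\]
The function $I$ depends only on $\varrho_1$. We will see that it is an increasing bijection of $\R_+$. Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function.

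\begin{theorem}\label{thm:phases}
Let $\varrho\uparrow1$, and let $c=\mu/\theta$ vary arbitrarily. The following limits hold, and in each case the means converge as well.
\begin{enumerate}
\item[(a)] If $L/c\to\infty$, then $\X(\infty)/L\Rightarrow\bxi/\kappa$.
\item[(b)] If $L/c\to\tau\in(0,\infty)$, then $\X(\infty)/L\Rightarrow(I^{-1}(\tau)/\tau)\,\bxi$, and $I^{-1}(\tau)/\tau>1/\kappa$.
\item[(c)] If $L/c\to0$ and $c(1-\varrho)^2\to0$, then
\[
\frac{\X(\infty)}{\sqrt{-\varrho_2\,c\log(c(1-\varrho)^2)}}\Rightarrow\bxi .
\]
\item[(d)] If $(1-\varrho)\sqrt{c/\varrho_2}$ has a limit in $(0,\infty)$, written uniquely as $\phi(\beta)/\Phi(\beta)$ with $\beta\in\R$, then $\X(\infty)/\sqrt{\varrho_2c}\Rightarrow\mathcal N_\beta\,\bxi$, where $\mathcal N_\beta$ is a Gaussian variable with mean $\beta$ and variance $1$ conditioned to be positive.
\item[(e)] If $c(1-\varrho)^2\to\infty$, then $(1-\varrho)\X(\infty)\Rightarrow(\varrho_1E,\varrho_2E)$, where $E$ is exponential with mean $1$.
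\end{enumerate}
In particular, \eqref{eq:conj} holds if and only if $\theta L/\mu\to\infty$.
\end{theorem}

The last assertion follows from the others: every sequence has a subsequence in one of the five regimes, and the scales in (c)--(e) are much larger than $L$.

\subsubsection{Arbitrary proportion of mobile users}
In the next statement, nothing is assumed on $\varrho_1$.

\begin{theorem}\label{thm:mix}
Fix $c_0<\infty$. As $\varrho\uparrow1$, uniformly in $\varrho_1\in(0,\varrho)$ and $c\le c_0$,
\[
\E\,|\X(\infty)|\sim\frac{-\log(1-\varrho)}{(1-\varrho_1)\,(1-\log(1-\varrho_1))}.
\]
If moreover $\log(1-\varrho_1)/\log(1-\varrho)\to\alpha\in(0,1]$, then $((1-\varrho_1)X_1(\infty),X_2(\infty))$ converges in distribution to a pair of independent variables, the first Gamma with shape $1/\alpha$ and scale $1$, the second Poisson with mean $1/\alpha-1$.
\end{theorem}

This equivalent, suggested in~\cite{SS} for fixed $\varrho_1$, is thus valid over the whole range. It increases with $\varrho_1$, from $L$ when all users move to about $1/(1-\varrho)$ when none does.

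\subsection{Reduction to the free model}

As in~\cite{SS}, we describe $\pi$ in terms of $A$ and then determine $A$ from~\eqref{eq:FP}. Let $N^\circ$ and $M^\circ$ be independent, respectively negative binomial and Poisson, with joint law
\[
\pi^\circ(n,m)=\binom{n+A}{n}\varrho_1^n(1-\varrho_1)^{A+1}\cdot e^{-A}\frac{A^m}{m!}.
\]
The variable $N^\circ$ has mean $(A+1)\xi_1^*$ and variance $(A+1)\varrho_1/(1-\varrho_1)^2$.

\begin{lemma}\label{lem:comp}
For all values of the parameters, $\P(N=n)/\P(N^\circ=n)$ is non-increasing in $n$, and $\pi_0\ge e^{-A}(1-\varrho_1)^{A+1}$. There is a coupling with $(N,M)\le(N^\circ,M^\circ)$, and
\[
\E(N^\circ-N)\le1+c,\qquad \E(M^\circ-M)\le c(1-\varrho_1).
\]
\end{lemma}

\begin{lemma}\label{lem:fast}
If $A\to\infty$ and $c/A\to0$, then $-\log\pi_0\sim\kappa A$.
\end{lemma}

These two lemmas imply Theorem~\ref{thm:phases}(a), and hence the conjecture. Indeed, Lemma~\ref{lem:comp} and~\eqref{eq:FP} give
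\begin{equation}\label{eq:LA}
L\le\kappa(A+1).
\end{equation}
If $L/c\to\infty$, we thus have $A\to\infty$ and $c/A\to0$. Then $A\sim L/\kappa$ by Lemma~\ref{lem:fast}, and $(N,M)/A\to\bxi$ in $L^1$ by Lemma~\ref{lem:comp}.

Theorem~\ref{thm:main} requires a much finer estimate. For $n,k\in\N$, let
\[
B=n+A,\qquad w=A/B,\qquad \gamma=c(\varrho_1+w),\qquad \chi(w)=(1+c\varrho_1)w+cw^2/2
\]
and
\begin{equation}\label{eq:g}
g_n(k)=e^{\chi(w)-\chi(1-\varrho_1)}\frac{B^{\gamma}\,k!}{\Gamma(k+1+\gamma)},\qquad \nu(n,m)=\pi^\circ(n,m)\,g_n(n+m).
\end{equation}

\begin{lemma}\label{lem:sharp}
If $A\to\infty$ and $c$ has a limit in $(0,\infty)$, then uniformly in $(n,m)\in\N^2$,
\[
\frac{\pi(n,m)}{\nu(n,m)}=1+O\Big(\frac{\log A}{\sqrt A}+\frac m{A^2}\Big).
\]
In particular, $\pi_0=DA^{\gamma_0}e^{-\kappa A}\,(1+O(A^{-1/2}\log A))$.
\end{lemma}

\begin{remark}
For $(n,m)\sim A(x,y)$ with $x,y>0$, we obtain
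\[
\frac{\pi(n,m)}{\pi^\circ(n,m)}\to e^{\chi(w)-\chi(1-\varrho_1)}\Big(\frac{x+1}{x+y}\Big)^{\gamma},\qquad w=\frac1{1+x}.
\]
This confirms the exponential decay rate derived in~\cite{NSS}, but corrects the prefactor. For equal service rates, the formula in~\cite[Theorem 1]{NSS} has the exponent $2c-\gamma$ in place of $\gamma$ and no factor involving $\chi$. The two formulas agree on the line $x=\xi_1^*$.
\end{remark}

The next two lemmas deal with slow mobility. For $a>0$, let $K^a$ follow the stationary distribution of the birth-and-death process with birth rate $\lambda$ and death rate $c+ak$ in state $k\ge1$.

\begin{lemma}\label{lem:crit}
If $c\to\infty$ and $\delta/c\to d\in[0,\infty)$, then $(N,M)/c\to d\bxi$ in $L^1$ and $-c^{-1}\log\pi_0\to I(d)$.
\end{lemma}

\begin{lemma}\label{lem:slow}
Assume that $c\to\infty$ and $\delta/c\to0$, and fix $0<a_-<\varrho_2<a_+$. There are couplings under which $\E(K-K^{a_-})^+$ and $\E(K^{a_+}-K)^+$ are exponentially small in $c$. If moreover $K\to\infty$ in probability, then $M/K\to\varrho_2$ in probability.
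\end{lemma}

The last lemma is designed for $\varrho_1$ close to $1$.

\begin{lemma}\label{lem:few}
For $t\in(0,1)$ and $c_0<\infty$, there is a constant $C$ such that, for all $A>0$, $\varrho_1\in(0,1)$ and $c\le c_0$,
\[
\pi_0\le\big(C(1-\varrho_1)(1+1/A)\big)^{1+tA}.
\]
\end{lemma}

\section{Proof of Lemmas~\ref{lem:comp} and~\ref{lem:fast}}\label{sec:poisson}

\subsection{Poisson representation}

For $z\in\R_+^2$ and $v\ge0$, let $T_vz=(|z|-v)^+z/|z|$. Let $(Z(t))$ be the Markov process on $\R_+\times[0,A]$ with generator
\[
\cG f(z)=c\varrho_1\,\partial_1f(z)+(A-z_2)\,\partial_2f(z)+c\int_0^\infty\big(f(T_vz)-f(z)\big)e^{-v}\dd v .
\]
It follows a linear flow and, at rate $c$, jumps towards the origin by an exponential amount.

\begin{lemma}\label{lem:poisson}
Started from $0$, $Z(t)$ converges in distribution to a vector $Z$ whose law is stationary. One can construct $(N,M)$ so that, given $Z$, the variables $N$ and $M$ are independent and Poisson with means $Z_1$ and $Z_2$.
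\end{lemma}

\begin{proof}
Let $P_z$ be the product of the Poisson laws with means $z_1$ and $z_2$. Generate the services with a Poisson clock of rate $c$: at each ring, a uniformly chosen user, if there is one, is removed. Between rings, the two classes are independent infinite-server queues with individual departure rates $0$ and $1$. These dynamics map $P_z$ to $P_{z(t)}$, where $\dot z=(c\varrho_1,A-z_2)$.

To find the effect of a ring, realize $P_z$ with a unit Poisson process on $[0,|z|]$ whose points have independent classes of law $z/|z|$. By exchangeability, we may remove the rightmost point rather than a uniform one. It lies at $|z|-v$ with $v$ standard exponential, the event $v>|z|$ meaning that there is no point. Given $v$, the remaining points form a marked Poisson process on $[0,(|z|-v)^+]$, so that the new state has law $P_{T_vz}$.

By induction on the rings, the queue started empty has law $\E(P_{Z(t)})$ at time $t$, with $Z(0)=0$. The flow and the maps $T_v$ are continuous and order preserving. Hence $(Z(t))$ has the Feller property and increases stochastically when started from $0$. It is tight because the queue is, and the result follows by letting $t\to\infty$.
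\end{proof}

We write $R=|Z|$, so that $\pi_0=\E(e^{-R})$. We will use the following bound twice. Let $f=e^U$, where $U$ is $C^1$ with $\|\nabla U\|\le1$. Assume that $\cG f\le Ccf$ on a bounded set $\cB$ and $\cG f\le-\eta cf$ outside $\cB$, with $C,\eta>0$. Then
\begin{equation}\label{eq:test}
e^{U(0)}\pi_0\le\E(f(Z))\le(1+C/\eta)\sup_\cB f .
\end{equation}
The first inequality holds because $U(z)\ge U(0)-|z|$. For the second, note that $\cG f\le-\eta cf+(C+\eta)c\sup_\cB f$. Apply Dynkin's formula to the process started from $0$, which satisfies $|Z(t)|\le\lambda t$, and let $t\to\infty$ using Fatou's lemma.

\subsection{Proof of Lemma~\ref{lem:comp}}

Balancing the flows between $\{N<n\}$ and $\{N\ge n\}$ gives $\varrho_1\P(N=n-1)=\E(N/K;N=n)$. Equivalently, for $\varphi\ge0$,
\begin{equation}\label{eq:cut}
\E\big(\varphi(N)N/K\big)=\varrho_1\E\big(\varphi(N+1)\big).
\end{equation}
Given $N$, the law of $M$ is a mixture of Poisson laws with means at most $A$. By Jensen's inequality, $\E(N/K\mid N=n)\ge n/(n+A)$, and so
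\[
\frac{\P(N=n)}{\P(N=n-1)}\le\frac{\varrho_1(n+A)}n=\frac{\P(N^\circ=n)}{\P(N^\circ=n-1)} .
\]
This is the claimed monotonicity, and it implies that $N$ is stochastically smaller than $N^\circ$. As $\P(M=0\mid N=0)\ge e^{-A}$, the bound on $\pi_0$ follows.

Construct $M^\circ$ by adding to $M$ a conditionally independent Poisson variable with mean $A-Z_2$. Then $M^\circ$ is Poisson with mean $A$ and independent of $N$. Constructing $N^\circ\ge N$ from $N$ and independent randomness gives the coupling. In particular, all moments of $\pi$ are finite.

With $\varphi=1$, \eqref{eq:cut} gives $\E(N/K)=\varrho_1$, hence $\E(M/K)\le1-\varrho_1$. The balance of mobile users then yields $A-\E(M)=c\,\E(M/K)\le c(1-\varrho_1)$. With $\varphi(n)=n$, and since $N^2/K=N-M+M^2/K$, we get
\[
(1-\varrho_1)\E(N)=\varrho_1+\E(M)-\E(M^2/K).
\]
By the Poisson representation, $\E(M(M-1)/K)=\E(Z_2M/(K+1))\le A\,\E(M/K)$. Thus $\E(M^2/K)\le(A+1)(1-\varrho_1)$, and $\E(N)\ge(A+1)\xi_1^*-1-c$. \qed

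\subsection{Proof of Lemma~\ref{lem:fast}}

By Lemma~\ref{lem:comp}, only an upper bound on $\pi_0$ is needed. For $a<1$, let
\begin{equation}\label{eq:Theta}
\Theta(a)=\int_0^\infty(e^{av}-1)e^{-v}\dd v=\frac a{1-a}=\sup_{s>0}\big(as-(\sqrt s-1)^2\big).
\end{equation}
Using the limiting value of $\varrho_1$, let $\alpha_0(x)=1+1/x-1/\varrho_1$ and let $\alpha$ be its truncation to $[-1,1]$. We have $\alpha_0(\varrho_1)=1$, $\alpha_0(\xi_1^*)=0$ and
\begin{equation}\label{eq:alpha}
\int_{\varrho_1}^{\xi_1^*}\alpha_0(x)\dd x=\kappa-1-\varrho_1 .
\end{equation}
Fix $t,\varepsilon\in(0,1)$ and define
\[
u(y)=t\int_{y_1}^{\xi_1^*}\alpha(x)\dd x+t\int_{y_2}^1\min\Big(1,\frac{1-x}\varepsilon\Big)\dd x,\qquad U(z)=Au(z/A),\qquad f=e^U.
\]
Then $u(0)=t(\kappa-\varepsilon/2)$, and $\nabla u$ is Lipschitz with $\|\nabla u\|\le t$. With $y=z/A$,
\[
\frac{\cG f}{cf}=-t\varrho_1\alpha(y_1)+\int_0^\infty\big(e^{U(T_vz)-U(z)}-1\big)e^{-v}\dd v-\frac{tA}c(1-y_2)\min\Big(1,\frac{1-y_2}\varepsilon\Big).
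\]
The exponent $U(T_vz)-U(z)$ is at most $tv$, and it equals $-v\nabla u(y)\cdot y/|y|+O(v^2/A)$ when $v\le|z|$. The sum of the first two terms is therefore bounded. As $A\to\infty$ and $y_2\to1$, it converges uniformly in $y_1$ to
\[
h(y_1)=-\varrho_1t\alpha(y_1)+\Theta\big(t\alpha(y_1)p\big),\qquad p=\frac{y_1}{1+y_1}.
\]
For $y_1\in(0,\infty]$, the strictly convex function $a\mapsto-\varrho_1a+\Theta(ap)$ vanishes at $0$ and at $\alpha_0(y_1)$. Unless $y_1=\xi_1^*$, the number $t\alpha(y_1)$ lies strictly between these zeros. Also $h(0)=-t\varrho_1$. Hence $h$ is continuous on $[0,\infty]$ and negative except at $\xi_1^*$.

Consequently there is $\eta\in(0,\varepsilon)$ such that, for large $A$, we have $\cG f\le-\eta cf$ when $|y_1-\xi_1^*|\ge\varepsilon$ and $1-y_2\le\eta$. The same inequality holds when $1-y_2\ge\eta$, thanks to the third term and to $A/c\to\infty$. On the remaining set, $u\le2\varepsilon$. By~\eqref{eq:test},
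\[
\liminf\big(-A^{-1}\log\pi_0\big)\ge t(\kappa-\varepsilon/2)-2\varepsilon,
\]
and we let $\varepsilon\downarrow0$ and $t\uparrow1$. \qed

\section{Proof of Lemma~\ref{lem:sharp} and Theorem~\ref{thm:main}}\label{sec:sharp}

We first prove the lemma near $A\bxi$. We then show that $\nu$ nearly solves the balance equations, and extend the estimate to $\N^2$ by a maximum principle. In this section $A$ is large, $k=n+m$, and constants do not depend on $A$, $n$ or $m$.

\subsection{Estimate near the center}

We claim that
\begin{equation}\label{eq:center}
\pi(n,m)=\big(1+O(A^{-1/2})\big)\,\nu(n,m)\quad\text{when }|(n,m)-A\bxi|=O(\sqrt A).
\end{equation}
In this range, Stirling's formula shows that $g_n(k)=1+O(A^{-1/2})$ and that $\pi^\circ(n,m)$ is of order $1/A$. The Poisson weights $p_z(j)=e^{-z}z^j/j!$ satisfy $\sup_zp_z(j)=O(j^{-1/2})$ and $\sup_z|\partial_zp_z(j)|=O(1/j)$. Since $\E(A-Z_2)\le c$, Lemma~\ref{lem:poisson} gives
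\[
\pi(n,m)=\P(N=n)\,p_A(m)+O(A^{-3/2}).
\]
It remains to show that $h(n)=\P(N=n)/\P(N^\circ=n)$ is $1+O(A^{-1/2})$. Let $\bar n=\E(N^\circ)$ and $h_0=h(\lfloor\bar n\rfloor)$. As $h$ is non-increasing,
\begin{equation}\label{eq:cov}
\E\big(|h(N^\circ)-h_0|\,|N^\circ-\bar n|\big)=\E(N^\circ)-\E(N)\le1+c .
\end{equation}
For fixed $C>0$, the central limit theorem bounds both probabilities $\P(\pm(N^\circ-\bar n)\ge C\sqrt A)$ away from $0$. By monotonicity and~\eqref{eq:cov}, $h(n)-h_0=O(A^{-1/2})$ for $|n-\bar n|\le C\sqrt A$. Using~\eqref{eq:cov} again outside this interval, we get $|1-h_0|\le\E|h(N^\circ)-h_0|=O(A^{-1/2})$. This proves~\eqref{eq:center}.

\subsection{The error in the balance equations}

Let $V=(\nu Q)/\nu$, and let $\hQ$ be the generator with off-diagonal rates $\hQ(x,x')=\nu(x')Q(x',x)/\nu(x)$. For any function $F$ on $\N^2$,
\begin{equation}\label{eq:adjoint}
(\nu F)Q=\nu\,(\hQ F+VF).
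\end{equation}
Put $r^\pm=g_{n\pm1}(k\pm1)/g_n(k\pm1)$. Under $\hQ$, the rates $a^\pm$ of $n\to n\pm1$ and $b^\pm$ of $m\to m\pm1$ are
\[
a^+=\frac{c\varrho_1(B+1)}{k+1+\gamma}r^+,\quad a^-=\frac{cn}B\frac{k+\gamma}kr^-,\quad b^+=A\frac{k+1+c}{k+1+\gamma},\quad b^-=m\frac{k+\gamma}k,
\]
with $a^-=0$ if $n=0$ and $b^-=0$ if $m=0$. For $k\ge1$, $V$ is the sum of these rates minus $c\varrho_1+A+c+m$. The identities $cn/B-c\varrho_1-c=-\gamma$ and $A(c-\gamma)+c\varrho_1B=\gamma n$ give
\begin{multline}\label{eq:V}
V=-\frac{\gamma(1+\gamma)n}{k(k+1+\gamma)}+\frac{c\varrho_1}{k+1+\gamma}+\frac{c\gamma n}{Bk}\\
+\frac{c\varrho_1(B+1)}{k+1+\gamma}(r^+-1)+\frac{cn}B\frac{k+\gamma}k(r^--1).
\end{multline}
For $k=0$, one drops the terms with a factor $n$ and subtracts $c\varrho_1$. To estimate $r^\pm$, we regard $n$ as a real variable, $j$ being fixed. Since $\partial_nw=-w/B$, $\chi'(w)=1+\gamma$ and $\Gamma'(x)/\Gamma(x)=\log x+O(1/x)$,
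\begin{equation}\label{eq:dg}
\partial_n\log g_n(j)=\frac\sigma B+\frac{cw}B\log\frac{j+1}B+O\Big(\frac1{B(j+1)}\Big),\qquad\sigma=(1-w)(1+\gamma)-1 .
\end{equation}
Define the corner $\cC=\{k<\varrho_1A/8\}$, outside of which $B=O(k)$, and
\[
\psi=\sqrt{A+(m-A)^2},\qquad\zeta=\varrho_1-\frac nB,\qquad
\cE=\begin{cases}\sqrt A\,(k+1)^{-3/2}&\text{on }\cC,\\ \psi/B^2&\text{outside }\cC.\end{cases}
\]

\begin{lemma}\label{lem:V}
We have $|V|\le C\cE$ on $\N^2$. Outside $\cC$,
\[
V\le C/A,\quad a^\pm=O(1),\quad a^+-a^-=c\zeta+O(\psi/B),\quad b^+=A+O(1),\quad b^-=m+O(1).
\]
On $\cC$, we have $a^-=O(1)$, $b^+\ge A/2$ and $a^-+b^-\le\min(Ck,A/4)$.
\end{lemma}

\begin{proof}
Note that $k-B=m-A$ and $\gamma\le2c$. We distinguish three regions. In each of them, the bounds on the rates follow directly from those on $r^\pm$.

Outside $\cC$ and for $k\le2B$, \eqref{eq:dg} gives $r^\pm-1=\pm\sigma/B+O(\psi/B^2)$. Replacing $k$ by $B$ in~\eqref{eq:V}, we find
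\[
BV=-\gamma(1+\gamma)(1-w)+c\varrho_1+c\gamma(1-w)+\big(c\varrho_1-c(1-w)\big)\sigma+O(\psi/B).
\]
The explicit terms cancel because $c\varrho_1=\gamma-c+c(1-w)$; this is the reason for the choice of $\chi$. Thus $V=O(\psi/B^2)$, which is also $O(1/A)$ in this region.

For $k>2B$, let $x=k/B$, so that $x\le2\psi/B$. By~\eqref{eq:dg}, $\log r^+$ and $-\log r^-$ lie between $-C/B$ and $C(\log x)/B$. Hence $|r^\pm-1|\le Cx/B$ and $r^--1\le C/B$. Then~\eqref{eq:V} gives $-Cx/B\le V\le C/B$.

On $\cC$, \eqref{eq:dg} gives $|r^\pm-1|\le CA^{-1}\log(A/(k+1))$. Therefore
\[
|V|\le\frac C{k+1}\log\frac A{k+1}\le C\cE.\qedhere
\]
\end{proof}

\subsection{A Lyapunov function}

\begin{lemma}\label{lem:W}
There are a non-empty set $\cB\subset\N^2$, whose points are at distance $O(\sqrt A)$ from $A\bxi$, and a function $W$ such that
\[
0\le W\le C\Big(\frac{\log A}{\sqrt A}+\frac\psi{B^2}\Big)\ \text{ on }\N^2,\qquad\hQ W\le-2|V|-\cE\ \text{ outside }\cB.
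\]
\end{lemma}

\begin{proof}
For a constant $s\ge1$ to be chosen, let
\[
W_0=\frac1{\sqrt{(k+1)(k+1+A)}},\qquad W_1=\frac1{\sqrt A}\log\Big(1+\frac{A\zeta^2}{s^2}\Big),\qquad W_2=\frac\psi{B^2}.
\]

\emph{Outside $\cC$.} As a function of $m$, $\psi$ satisfies $|\psi'|\le1$, $(A-m)\psi'\le-\psi+\sqrt A$ and $\psi''=A/\psi^3$. In particular $(A+m)\psi''=O(\sqrt A)$. The jumps of $n$ contribute $O(\psi/B^3)$ to $\hQ W_2$. Taylor's formula and Lemma~\ref{lem:V} thus give, for some $C_1\ge1$,
\[
B^2\,\hQ W_2\le-\psi/2+C_1\sqrt A .
\]
As a function of $\zeta$, $W_1$ has first and second derivatives bounded by $1/s$ and $2\sqrt A/s^2$. A jump $n\to n\pm1$ changes $\zeta$ by $\mp A/B^2+O(A/B^3)$. Hence, with $C_2$ independent of $s$,
\[
B^2\,\hQ W_1\le-2c\sqrt A\,\frac{A\zeta^2}{s^2+A\zeta^2}+\frac{C_2\psi}s .
\]
Let $W_*=6C_1W_1/c+6W_2$ and fix $s\ge6C_1C_2/c$. Then
\[
B^2\,\hQ W_*\le-2\psi+6C_1\sqrt A\;\mathbf 1_{\{A\zeta^2<s^2\}} .
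\]
So $\hQ W_*\le-\cE$ outside $\cC\cup\cB$, where $\cB=\{A\zeta^2<s^2,\ \psi<6C_1\sqrt A\}$. This set is as required, since $\zeta=(1-\varrho_1)(A\xi_1^*-n)/B$. Finally, $k$ has drift $O(\psi)$ and jump rate $O(k)$, while the first two derivatives of $W_0$ are $O(k^{-2})$ and $O(k^{-3})$. Thus $|\hQ W_0|\le C\cE$.

\emph{On $\cC$.} Here $\zeta\ge\varrho_1/2$. Upward jumps of $n$ decrease $W_*$, and downward jumps, which have bounded rate, increase it by $O(A^{-3/2})$. The jumps of $m$ have a non-positive total contribution, because $b^+\ge2b^-$ and $-1\le\psi'\le-1/2$. As $\cE\ge1/A$, we get $\hQ W_*\le CA^{-1/2}\cE$.

Next, $W_0(k)-W_0(k+1)$ is of order $\cE/A$, and the second difference of $W_0$ is $O(\cE/(A(k+1)))$. The drift of $k$ is at least $A/4$ and its downward rate is at most $Ck$. Hence $\hQ W_0\le-\cE/C$.

We now take $W=C_3W_0+C_4W_*$. In view of $|V|\le C\cE$, it suffices to choose first $C_3$ large enough for $\cC$, then $C_4$ large enough for its complement, and finally $A$ large.
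\end{proof}

\subsection{Proof of Lemma~\ref{lem:sharp}}

Outside $\cB$, we have
\begin{equation}\label{eq:subsuper}
\hQ W+V(1+W)\le0,\qquad\text{and}\qquad-\hQ W+V(1-W)\ge0\ \text{ if }W\le1 .
\end{equation}
Where $W\le1$, both inequalities are immediate from Lemma~\ref{lem:W}. Where $W>1$, we are outside $\cC$ and $W\le C\cE$, so that $V(1+W)\le C\cE/A\le\cE$.

By~\eqref{eq:center}, there is $\varepsilon=O(A^{-1/2})$ such that the signed measures
\[
\pi-(1+\varepsilon)\nu(1+W)\qquad\text{and}\qquad(1-\varepsilon)\nu(1-W)-\pi
\]
are non-positive on $\cB$. Let $\omega$ be either of them and $S=\{\omega>0\}$. In the second case, $W<1$ on $S$. By~\eqref{eq:adjoint} and~\eqref{eq:subsuper}, $\omega Q\ge0$ on $S$. Since $|\omega|$ has finite moments, we may sum over $S$ and rearrange:
\[
0\le\sum_{x\in S}(\omega Q)(x)=\sum_{x\notin S}\omega(x)Q(x,S)-\sum_{x\in S}\omega(x)Q(x,S^c).
\]
As $S\ne\N^2$ and $Q$ is irreducible, the right-hand side is negative unless $S$ is empty. Therefore $(1-\varepsilon)(1-W)\le\pi/\nu\le(1+\varepsilon)(1+W)$. This proves the lemma, since $\psi\le2A+m$ and $\nu(0,0)=DA^{\gamma_0}e^{-\kappa A}$. \qed

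\subsection{Proof of Theorem~\ref{thm:main}}

We already know~\eqref{eq:conj} and that $A\sim L/\kappa$. Lemma~\ref{lem:sharp} and~\eqref{eq:FP} give
\[
\kappa A=L+\gamma_0\log A+\log D+O(L^{-1/2}\log L),
\]
and so $\log A=\log(L/\kappa)+O(L^{-1}\log L)$. The fixed-point equation says that $\E(M)=A-c\varrho_2$, which yields the first expansion.

By Lemma~\ref{lem:comp}, $Y=((N,M)-A\bxi)/\sqrt A$ has the same Gaussian limit as the corresponding vector for $(N^\circ,M^\circ)$. We have $g_n(k)\le C$ for $m\ge A/2$ and $g_n(k)\le CA^{2c}$ everywhere, while $\P(M^\circ<A/2)$ is exponentially small. So all moments of $Y$ are bounded, by Lemma~\ref{lem:sharp}. As $A=L/\kappa+O(\log L)$, the last assertion of the theorem follows.

Finally, let $G=N-\varrho_1K=(1-\varrho_1)N-\varrho_1M$ and $k^*=A/(1-\varrho_1)$. By~\eqref{eq:cut}, $\E(G/K)=\varrho_1\pi_0$. Hence
\[
\E(G)=\E\big(G(K-k^*)/K\big)+o(1).
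\]
The variable on the right is bounded by $C|Y|^2$: this is clear when $K\ge k^*/2$, and follows from $|G|\le K$ otherwise. By uniform integrability,
\[
\lim\E(G)=\lim\,(1-\varrho_1)\,\E\big[((1-\varrho_1)Y_1-\varrho_1Y_2)(Y_1+Y_2)\big]=\varrho_1^2,
\]
which is the second expansion. \qed

\section{Proof of Lemmas~\ref{lem:crit} and~\ref{lem:slow} and of Theorem~\ref{thm:phases}}\label{sec:slow}

\subsection{The control problem}

For $y\ne0$ and $\|p\|<1$, let
\[
H(y,p)=p\cdot\mathbf b(y)+\Theta(-p\cdot y/|y|).
\]
This function is convex in $p$, and $H(y,0)=0$.

\begin{lemma}\label{lem:J}
For $d>0$, the function $J_d$ is Lipschitz with constant $t_0=d/(1+d)$, and $H(y,-\nabla J_d(y))\le0$ for almost every $y$. The function $I$ is strictly increasing, with $I(0)=0$ and $I(d)<\kappa d$ for $d>0$.
\end{lemma}

\begin{proof}
The control $s=(1+d)^2$ costs $d^2$ per unit time and decreases $|y|$ at speed at least $d(1+d)$. Hence $J_d(y)\le t_0|y|$. On the convex set $\R_+^2\setminus\{0\}$, the Jacobian matrix of the right-hand side of~\eqref{eq:control} has non-negative off-diagonal entries and non-positive column sums. So, under a common control, the flow preserves order and does not increase $\ell^1$ distances. If a control steers $y$ to $0$, it therefore steers $\tilde y$ either to $0$ or to a point of norm at most $|y-\tilde y|$. This proves the Lipschitz bound.

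Using a constant control $s$ for a short time shows that $(\sqrt s-1)^2+\nabla J_d\cdot(\mathbf b-sy/|y|)\ge0$ at every interior point of differentiability. Optimizing over $s$ with~\eqref{eq:Theta} gives $H(y,-\nabla J_d)\le0$.

Let $a=d/(2+d)$. While $|y|\le d/2$, \eqref{eq:Theta} gives $(\sqrt s-1)^2\ge a(s-1-d/2)\ge-a\frac{\mathrm d}{\mathrm dt}|y|$. Thus
\begin{equation}\label{eq:Jpos}
J_d(y)\ge\frac d{2+d}\min(|y|,d/2),
\end{equation}
and in particular $I(d)>0=I(0)$. Now let $\tilde d>d>0$. Take a control which steers $\tilde y$ from $\tilde d\bxi$ to $0$ for the parameter $\tilde d$, and let $y$ be the solution from $d\bxi$ with the same control and the parameter $d$. Until $y$ hits $0$, we have $y\le\tilde y$, and the gap $x=|\tilde y|-|y|$ satisfies $\dot x\ge\tilde d-d-x$ and $x(0)\ge\tilde d-d$. So $|\tilde y|\ge\tilde d-d$ when $y$ hits $0$. By~\eqref{eq:Jpos}, the remaining cost is bounded below independently of the control, whence $I(\tilde d)>I(d)$.

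For the last bound, start from $d\bxi-(\varepsilon,0)$ and use $s=(\varrho_1/p)^2$, where $p=y_1/(y_1+d)<\varrho_1$, until $y_1=\varrho_1d$. The inequality $y_2\le d$ is preserved, so that $\dot y_1\le-\varrho_1(\varrho_1/p-1)$. The cost per unit decrease of $y_1$ is thus at most $1/p-1/\varrho_1=\alpha_0(y_1/d)$. By~\eqref{eq:alpha} and the Lipschitz bound, letting $\varepsilon\downarrow0$,
\[
I(d)\le d(\kappa-1-\varrho_1)+t_0(1+\varrho_1)d<\kappa d.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:crit}}

Write $y=z/c$ and $y^*=d\bxi$. Since $A/c\to d+\varrho_2$, we may work in the strip $0\le y_2\le d+1$. Let $u$ have a Lipschitz gradient with $\sup\|\nabla u\|<1$, and let $f(z)=e^{cu(z/c)}$. As in the proof of Lemma~\ref{lem:fast}, $\cG f/(cf)$ is bounded, and for every $\varepsilon>0$,
\begin{equation}\label{eq:GH}
\cG f/(cf)\le H(y,\nabla u(y))+o(1)
\end{equation}
uniformly on $\{|y|\ge\varepsilon\}$.

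\subsubsection*{Concentration}
For $y\in\R^2$, let $\ell(y)=(1+\sum_i(y_i-y_i^*)^2/\varrho_i)^{1/2}-1$. We have $\ell\ge\ell(0)$ on the negative quadrant, so that $\ell(T_vy)\le\ell(y-vy/|y|)$. Therefore, if $u$ is a constant plus a positive multiple of $\ell$ on $\{|y|\le\varepsilon\}$, then~\eqref{eq:GH} holds uniformly in $y\ne0$. The drift bounds below then extend to $y=0$ by continuity of $\cG f$. A direct computation gives
\[
(1+\ell)\,\nabla\ell\cdot\Big(\mathbf b(y)-\frac y{|y|}\Big)=-\frac{(\varrho_2y_1-\varrho_1y_2)^2}{\varrho_1\varrho_2|y|}-\frac{(y_2-d)^2}{\varrho_2}.
\]
Hence, in the strip, $\nabla\ell\cdot(\mathbf b-y/|y|)$ is bounded above by a negative constant outside $\cB=\{|y-y^*|\le\varepsilon\}$. As $\nabla\ell$ is bounded and $\Theta(a)=a+O(a^2)$, there are $\eta,\eta'>0$ with $\eta\|\nabla\ell\|\le1/2$ and
\begin{equation}\label{eq:strict}
H(y,\eta\nabla\ell(y))\le-\eta'\quad\text{outside }\cB .
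\end{equation}
By~\eqref{eq:test}, $\E(e^{c\eta\ell(Z/c)})\le C\exp(c\eta\sup_\cB\ell)$. Now $\sup_\cB\ell\to0$ as $\varepsilon\to0$, and $\ell$ grows linearly. It follows that, for every $\varepsilon'>0$,
\begin{equation}\label{eq:conc}
\E\big(1+R;\ |Z/c-y^*|\ge\varepsilon'\big)\text{ is exponentially small in }c.
\end{equation}
Thus $Z/c$, and hence $(N,M)/c$, converges to $y^*$ in $L^1$. If $d=0$, Jensen's inequality gives $-\log\pi_0\le\E(R)=o(c)$ and the proof is complete. Assume from now on that $d>0$.

\subsubsection*{Upper bound on $\pi_0$}
For $h\in(0,\varepsilon)$, let $J^h(y)$ be the average of $\max(J_d(y+x),2\varepsilon)$ against a smooth probability density supported in $\{x\ge0,\ |x|\le h\}$. Its gradient is Lipschitz with norm at most $t_0$, and $J^h=2\varepsilon$ on $\{|y|\le\varepsilon\}$. On $\{|y|\ge\varepsilon,\ \|p\|\le t_0\}$, the function $H$ is Lipschitz in $y$ and convex in $p$. So Lemma~\ref{lem:J} gives $H(y,-\nabla J^h(y))\le C_\varepsilon h$ for all $y\ne0$.

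Fix $t\in(0,1)$ and take $u=-tJ^h+(1-t)\eta\ell$. By convexity and~\eqref{eq:strict}, $H(y,\nabla u)\le C_\varepsilon h-(1-t)\eta'$ outside $\cB$, which is negative for small $h$. Then~\eqref{eq:GH} and~\eqref{eq:test} yield
\[
\liminf\big(-c^{-1}\log\pi_0\big)\ge u(0)-u(y^*)-\varepsilon\ge t(I(d)-3\varepsilon)-\varepsilon,
\]
and we let $\varepsilon\downarrow0$ and $t\uparrow1$.

\subsubsection*{Lower bound on $\pi_0$}
Choose a control $s$ with cost at most $I(d)+\varepsilon$ which steers $y^*$ to $0$, and stop it at a time $T$ at which $0<|y(T)|\le\varepsilon$. Let $Z(0)$ be stationary. The jump times and sizes $(t,v)$ form a Poisson point process with intensity $ce^{-v}\dd t\dd v$. Let $\widetilde\P$ be the law under which this intensity is $ce^{-v/\sqrt{s(t)}}\dd t\dd v$ on $[0,T]$, the law of $Z(0)$ being unchanged. Its relative entropy with respect to $\P$ is
\[
c\int_0^T\!\!\int_0^\infty\Big[\Big(v-\frac v{\sqrt s}-1\Big)e^{-v/\sqrt s}+e^{-v}\Big]\dd v\dd t=c\int_0^T(\sqrt s-1)^2\dd t .
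\]
Under $\widetilde\P$ and away from $0$, the process $Z/c$ has drift $\mathbf b(y)-sy/|y|+o(1)$ and a martingale part of variance $O(1/c)$. This vector field is Lipschitz near the path $y([0,T])$, so Doob's and Gronwall's inequalities give $Z(T)/c\to y(T)$ in probability. The convergence holds in $L^1$ because $|Z(T)|\le|Z(0)|+\lambda T$. By Jensen's inequality,
\[
-\log\pi_0=-\log\E\big(e^{-|Z(T)|}\big)\le\widetilde\E|Z(T)|+c\int_0^T(\sqrt s-1)^2\dd t\le c\big(I(d)+2\varepsilon+o(1)\big).
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:slow}}

Let $q=A/\lambda$, which tends to $\varrho_2$. The cone $\{z_2\le q|z|\}$ is preserved by the flow and by the jumps, so $Z_2\le qR$. Consider the stationary process, and let $\Delta=q-Z_2/R\in[0,1]$, with $\Delta=0$ when $R=0$. Along the flow,
\[
\dot\Delta=-\frac{\lambda\Delta}R+\frac{Z_1Z_2}{R^2}\le1-\frac{\lambda\Delta}R .
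\]
A jump either leaves $\Delta$ unchanged or sends $Z$ to $0$, after which $\Delta$ restarts continuously from $0$. Fix $\varepsilon>0$. If $R\le\varepsilon\lambda$ on $[0,1]$, then $\Delta(1)\le e^{-1/\varepsilon}+\varepsilon\le2\varepsilon$. Otherwise, since $R$ grows at speed at most $\lambda$, it exceeds $\varepsilon\lambda/2$ at some multiple of $\varepsilon/2$ in $[0,1]$. Hence
\[
\P(\Delta>2\varepsilon)\le(1+2/\varepsilon)\,\P(R>\varepsilon\lambda/2),
\]
which is exponentially small by~\eqref{eq:conc} with $y^*=0$. Given $Z$ and $K$, the variable $M$ is binomial with parameters $K$ and $Z_2/R$, so the assertion on $M/K$ follows. Choosing $2\varepsilon<\varrho_2-a_-$, we also see that, for large $c$,
\[
\E(a_-R-Z_2)^+\le\lambda\P(\Delta>2\varepsilon)+\E(R;R>\lambda)
\]
is exponentially small, while $(Z_2-a_+R)^+=0$.

Let $R^a$ be a stationary process on $\R_+$ with drift $\lambda-aR^a$ and jumps $r\mapsto(r-v)^+$, driven by the same points $(t,v)$ as $Z$. By the one-class version of Lemma~\ref{lem:poisson}, which has the same proof, $K^a$ is Poisson with random mean $R^a$. Jumps increase neither $(R-R^a)^+$ nor $(R-R^a)^-$. Between jumps, $R-R^a$ has derivative $-a(R-R^a)+aR-Z_2$. Therefore
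\[
\limsup_{t\to\infty}\E\big(R(t)-R^a(t)\big)^\pm\le a^{-1}\E(aR-Z_2)^\pm .
\]
Evaluating one unit Poisson process at $R(t)$ and $R^a(t)$, for $t$ large, gives the required couplings. \qed

\subsection{Proof of Theorem~\ref{thm:phases}}

Case (a) was proved in Section~\ref{sec:model}. In the other cases, we first bound $\delta$. We have $\lambda\P(K=j-1)\le(c+j)\P(K=j)$. If $\delta\ge2$, multiplying these inequalities for $j\le\delta/2$ gives
\[
L\ge\lfloor\delta/2\rfloor\log\frac{c+\delta}{c+\delta/2}\ge\frac{\delta^2}{8(c+\delta)} .
\]
Together with~\eqref{eq:flow}, this shows that
\begin{equation}\label{eq:delta}
-c(1-\varrho)\le\delta\le2+8L+\sqrt{8cL}.
\end{equation}

In case (b), $\delta/c$ is thus bounded and its limit points $d$ are non-negative. By Lemma~\ref{lem:crit} they satisfy $I(d)=\tau$. As $\tau>0$ is arbitrary, $I$ is onto, and it is an increasing bijection by Lemma~\ref{lem:J}. So $\delta/c\to I^{-1}(\tau)$, and (b) follows from Lemma~\ref{lem:crit} and $I(d)<\kappa d$.

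In cases (c)--(e), we have $L=o(c)$, and $\delta=o(c)$ by~\eqref{eq:delta}. The law of $K^a$ is proportional to the weights $\prod_{j=1}^k(c+\delta)/(c+aj)$; let $S_a$ be their sum over $k\ge0$. Since $\pi_0=e^{-o(c)}$, the errors in Lemma~\ref{lem:slow} are negligible even compared with $\pi_0$. Hence
\begin{equation}\label{eq:S}
(1-o(1))\,S_{a_+}\le(1-\varrho)^{-1}\le(1+o(1))\,S_{a_-}.
\end{equation}
For $k=o(c)$, the logarithm of the $k$-th weight is
\[
(1+o(1))\frac{k\delta}c-(1+o(1))\frac{ak(k+1)}{2c}.
\]
The ratio of successive weights is decreasing, which bounds the tails by geometric series. Comparing sums with integrals therefore gives the following limits, with convergence of means.
\begin{itemize}
\item If $\delta/\sqrt c\to+\infty$, then $\log(S_a/\sqrt c)\sim\delta^2/(2ac)$ and $K^a/\delta\Rightarrow1/a$.
\item If $\delta/\sqrt{ac}\to\beta\in\R$, then $S_a\sim\sqrt{c/a}\,\Phi(\beta)/\phi(\beta)$ and $K^a\sqrt{a/c}\Rightarrow\mathcal N_\beta$.
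\item If $\delta/\sqrt c\to-\infty$, then $S_a\sim c/|\delta|$ and $|\delta|K^a/c\Rightarrow E$.
\end{itemize}
Letting $a_\pm\to\varrho_2$ in~\eqref{eq:S} and in Lemma~\ref{lem:slow}, we obtain the same three statements with $(1-\varrho)^{-1}$, $K$ and $\varrho_2$ in place of $S_a$, $K^a$ and $a$. They imply respectively that $(1-\varrho)\sqrt{c/\varrho_2}$ tends to $0$, to $\phi(\beta)/\Phi(\beta)$ and to $\infty$. Since $\phi/\Phi$ is a decreasing bijection from $\R$ to $(0,\infty)$, a subsequence argument shows that the three alternatives are exactly (c), (d) and (e).

In case (c) we get $\delta^2\sim-\varrho_2c\log(c(1-\varrho)^2)$, and in case (e) we get $|\delta|/c\sim1-\varrho$. In all three cases $K\to\infty$ in probability, so that $(N,M)/K\to(\varrho_1,\varrho_2)=\varrho_2\bxi$ by Lemma~\ref{lem:slow}. This gives the stated limits. The means converge because the rescaled $K$ is uniformly integrable. \qed

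\section{Proof of Lemma~\ref{lem:few} and Theorem~\ref{thm:mix}}\label{sec:few}

\subsection{Proof of Lemma~\ref{lem:few}}

We bound a negative moment of $N$. For $\varepsilon>0$, let
\[
n_0=(A+1)/\varepsilon,\qquad\varphi(n)=(n+n_0)^{-tA},\qquad f(n)=(n+n_0)^{-1-tA},
\]
and set $F=\E(f(N))$ and $T=\E(\varphi(N)M/K)$. As $\varphi(n)-\varphi(n+1)\le tAf(n)$, \eqref{eq:cut} gives
\begin{equation}\label{eq:T}
T\le\E(\varphi(N))-\varrho_1\E(\varphi(N+1))\le(1-\varrho_1)\E(\varphi(N))+tAF .
\end{equation}
We next bound $T$ from below. We have $M/K\ge M/(N+n_0)-M^2/(N+n_0)^2$, and $\E(M^2\mid N)\le A(A+1)$ by Lemma~\ref{lem:poisson}. Hence $\E(f(N)M)\le T+\varepsilon AF$. Now write that $Q$ applied to $f(n)m$ has mean zero under $\pi$. Departures of static users contribute a non-negative term. Moreover $f(n)-f(n+1)\le\varepsilon f(n)$ and $f\le\varepsilon\varphi$. We obtain
\[
AF\le(1+c\varepsilon)\E(f(N)M)+c\varepsilon T\le(1+2c\varepsilon)T+\varepsilon(1+c\varepsilon)AF .
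\]
For $\varepsilon$ small, depending only on $t$ and $c_0$, this gives $T\ge(1+t)AF/2$. By~\eqref{eq:T} and Jensen's inequality,
\[
\frac{1-t}2AF\le(1-\varrho_1)\E(\varphi(N))\le(1-\varrho_1)F^{tA/(1+tA)} .
\]
So $F\le\big(2(1-\varrho_1)/((1-t)A)\big)^{1+tA}$, and we conclude with $\pi_0\le n_0^{1+tA}F$. \qed

\subsection{Proof of Theorem~\ref{thm:mix}}

It is enough to consider sequences along which $\varrho_1$ converges in $[0,1]$ and $A$ converges in $[0,\infty]$. We claim that $A+1\sim L/\kappa$. In view of~\eqref{eq:LA}, only a lower bound on $L$ is needed.

If the limit of $\varrho_1$ is in $(0,1)$, the claim was proved in Section~\ref{sec:model}. If it is $0$, then $\kappa\to1$ and $A\to\infty$. The inequalities $A\P(M=j-1)\le(c+j)\P(M=j)$ then give $L\ge\sum_{1\le j\le A}\log(A/(c+j))\sim A$. If it is $1$, then $\kappa\to\infty$. When $A\to0$, we use $L\ge\kappa-1$, which holds because $\varrho_1\le\varrho$. Otherwise, Lemma~\ref{lem:few} gives $L\ge(1+tA)(\kappa-O(1))$ for every $t<1$. This proves the claim.

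In all cases $(A+1)/(1-\varrho_1)\to\infty$, and Lemma~\ref{lem:comp} gives
\[
\E(K)=\frac{A+1}{1-\varrho_1}+O(1)\sim\frac L{(1-\varrho_1)\kappa}.
\]
Under the additional assumption, $\varrho_1\to1$ and $A+1\to1/\alpha$. The pair $((1-\varrho_1)N^\circ,M^\circ)$ then has the stated limit, and by Lemma~\ref{lem:comp} its $L^1$ distance to $((1-\varrho_1)N,M)$ is $O(1-\varrho_1)$. \qed

\section{Possible extensions}\label{sec:ext}

Theorem~\ref{thm:phases} keeps the proportion of each class away from $0$, and Theorem~\ref{thm:mix} keeps $\theta/\mu$ away from $0$. We have not treated the case where both degenerate together. In regime (b), the limit is characterized by a deterministic control problem, and we do not know whether $I$ has a closed form.

The Poisson representation only uses that all users have the same exponential service requirement and move independently of one another. It extends with the same proof to several mobile classes with different rates, which suggests a way to study heterogeneous speeds. The argument does not cover the class-dependent service rates allowed in~\cite{NSS}, because the departing user is then no longer uniformly chosen.

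\end{document}
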